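# Feedback in Control: The Cost of Cups and Caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Signal-flow diagrams express feedback through two generators, the cup and the cap. Any linear map drawn with these generators can also be drawn without them. We show that the cost of doing so is unbounded, where cost is the number of nonconstant gains, or multipliers. For a generic constant matrix $A$ and a generic bank $X$ of $n$ stable filters, the loop $(I-AX)^{-1}$ has $n$ multipliers, while every loop-free diagram for it has $\Omega(n\log n)$. The loop-free diagram may have any depth, any constant wiring and any transfer functions as gains. More generally, a cascade of arbitrary subsystems with at most $b$ channels each needs $\Omega(n\log(n/b))$ channels in all, and a diagram with $O(n)$ multipliers needs $\Omega(n)$ cups or caps. It follows that inverting a real matrix can raise its multiplicative complexity from $n$ to $\Omega(n\log n)$. The separation already occurs with three kinds of integrator, although it cannot occur with one. In the other direction, a known block Krylov method removes feedback from any diagram for a linear map using $O(n^{3/2})$ multipliers.

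## 1 Introduction

### 1.1 Outline

A linear system can be assembled from a few operations on signals: adding, copying, scaling, and sending an output back to an input. Baez and Erbele [1, 9], and independently Bonchi, Sobociński and Zanasi [3], found complete equations for these operations. Without feedback, the resulting signal-flow diagrams present the PROP of linear maps. With a cup and a cap to bend wires into loops, they present the PROP of linear relations.

Since the first PROP sits inside the second, a diagram that happens to denote a map can always be redrawn without loops. Erbele [9, §4.3] does this when he replaces the loop of a state-space system by the matrix $(sI-A)^{-1}$. The equations do not say how large the new diagram must be. So we ask: *is feedback only a convenient notation, or does it let us build systems from fewer parts?*

We count parts as realization theory does. Adders and constant gains are free, and every other gain is a **multiplier**. Let $\Phi(n)$ be the largest number of multipliers needed to draw, without feedback, a map that can be drawn with $n$ multipliers. For transfer matrices over $\mathbb R(s)$ we prove

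$$c\,n\log n\;\le\;\Phi(n)\;\le\;14\lceil\sqrt n\,\rceil^3$$

with an absolute constant $c>0$. The lower bound is the main result. It says that no constant factor pays for the removal of feedback, however the replacement filters are chosen. The two bounds do not match, and we prove no separation for the measure that also counts adders.

Section 2 puts diagrams into standard forms. Section 3 finds polynomial equations satisfied by all small loop-free systems. Section 4 builds a loop that violates them. Section 5 derives the main result, Theorem 5.2, together with its consequences and the upper bound, and compares them with earlier work. Section 6 lists what remains open. A counting lemma is proved in Appendix A.

### 1.2 Signal-flow diagrams and multipliers

Our systems have the following shape, where each wire carries $n$ signals.

```
u ──►(+)─────────────────┬──► y
      ▲                  │
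      └──[ A ]◄──[ X ]◄──┘
```

The matrix $A$ is constant, and $X=\operatorname{diag}(x_1,\dots,x_n)$ is a bank of scalar filters. Thus $y=(I-AX)^{-1}u$. Every diagram for a map reduces to a loop of this kind (Lemma 2.3).

If all the $x_j$ are the same integrator, a change of basis makes $A$ block triangular. The loop then breaks into a cascade of first- and second-order sections, with no increase in order. When the filters differ, a change of basis no longer commutes with $X$. A designer is still free to use quite different filters, depending in any way on $A$ and $X$. A lower bound has to rule out all such designs.

### 1.3 Paths and products

Counting parameters does not help. A loop-free diagram with $w$ multipliers has about $w^2/2$ internal wiring constants, which is ample room for $A$ once $w$ is a moderate multiple of $n$. Degree arguments of the usual kind need a bound on depth, and we assume none.

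We use two features of a loop-free diagram instead. First, its wiring is the same at every frequency. If we sample it at a few frequencies, the values of its multipliers are few compared with its wiring constants.

Second, its multipliers can be put in order. Give the constant that joins the $i$th multiplier to the $j$th the weight $j-i$. A path may use many constants, but its total weight is less than $w$, and few constants have small weight. This limits the span of all products of $n^2$ sampled entries to dimension $\exp O(n(w+n))$.

A loop has no such order. By changing the gains we can steer long paths through any of many disjoint parts of $A$. We use these paths to exhibit $\exp\Omega(n^2\log n)$ independent products. Comparing the two counts gives $w=\Omega(n\log n)$.

## 2 Standard forms for signal-flow diagrams

Throughout, $k$ is an infinite field of constants and $K$ is a field containing $k$. The main examples are $\mathbb R\subset\mathbb R(s)$ and $\mathbb Q\subset\mathbb R$. Logarithms are natural, and $[j]=\{0,\dots,j-1\}$.

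A **diagram** is a morphism of the free PROP $\mathtt{SigFlow}_K$ of [9]. It is built from addition, zero, duplication, deletion, scalings by elements of $K$, cups and caps. A cup requires its two inputs to be equal, and a cap has two equal but otherwise arbitrary outputs. A diagram denotes the relation consisting of those input-output pairs that extend to a consistent assignment of elements of $K$ to its wires. It **realizes** a matrix $T$ if this relation is the graph of $T$. A multiplier is a scaling by an element outside $k$. A diagram is **loop-free** if it has no cups or caps.

It will be useful to allow components with several channels.

**Definition 2.1.** A **cascade** consists of

- **components** $W_\alpha\in K^{b_\alpha\times b_\alpha}$ for $1\le\alpha\le m$, and
- a **wiring**, made of matrices $B_\alpha$, $C_\alpha$, $D$ and $L_{\alpha\alpha'}$ over $k$, for $\alpha'<\alpha$.

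It sends an input $u$ to the output $y$ determined by

$$f_\alpha=W_\alpha\Big(B_\alpha u+\sum_{\alpha'<\alpha}L_{\alpha\alpha'}f_{\alpha'}\Big),\qquad y=Du+\sum_\alpha C_\alpha f_\alpha .$$

We call $b_\alpha$ the **width** of $W_\alpha$. The cascade and its wiring have **type** $(b,w)$ if every $b_\alpha\le b$ and $\sum b_\alpha\le w$. We write $\mu_b(T)$ for the least $w$ such that a cascade of type $(b,w)$ has transfer matrix $T$.

For a fixed wiring, the transfer matrix is a polynomial in the components:

$$F(W)=D+\sum_{\alpha_1<\dots<\alpha_j}C_{\alpha_j}W_{\alpha_j}L_{\alpha_j\alpha_{j-1}}\cdots L_{\alpha_2\alpha_1}W_{\alpha_1}B_{\alpha_1}.\tag{1}$$

A component is an arbitrary matrix, so it may hide any amount of internal feedback. We charge only for its width.

**Lemma 2.2.**

1. The least number of multipliers in a loop-free diagram realizing $T$ is $\mu_1(T)$.
2. Let $f\ge1$. If a diagram with $N$ multipliers, at most $f$ cups and at most $f$ caps realizes $T$, then $\mu_f(T)\le 2N+f$.

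*Proof.* Order the multipliers of a loop-free diagram so that signals run forward. The input of each is a $k$-linear combination of the inputs of the diagram and the outputs of earlier multipliers. This gives a cascade with components of width one. Conversely, such a cascade can be drawn as a loop-free diagram. This proves (1).

For (2), replace each cap by a new input followed by duplication. Replace each cup by a new output carrying the difference of its two wires. The result is a loop-free diagram with $N$ multipliers. In terms of its block matrix $(F_{ij})$, the original diagram relates $u$ to $y$ exactly when some $g$ satisfies

$$y=F_{11}u+F_{12}g,\qquad 0=F_{21}u+F_{22}g .$$

Choose $\Theta$ over $K$ with $F_{22}\Theta F_{22}=F_{22}$. The second equation is solvable for every $u$, so $g=-\Theta F_{21}u$ solves it. To compute $Tu$, run the loop-free diagram on $(u,0)$, apply $-\Theta$ to $F_{21}u$, and run a second copy on $(u,g)$. After padding with zeros, $\Theta$ has width $f$. ∎

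**Lemma 2.3.** Suppose a diagram with multipliers $x_1,\dots,x_n$ realizes $T$. Then

$$T=D+CX(I-AX)^{-1}B,\qquad X=\operatorname{diag}(x_j-c_j),$$

for some matrices $A,B,C,D$ over $k$ and some $c_j\in k$. If the $x_j$ are all equal, the $c_j$ may be taken equal.

*Proof.* With one unknown for each wire, the diagram is a linear system

$$\big(H+U\operatorname{diag}(x_j)V\big)\xi=Eu,\qquad y=E'\xi ,$$

where $H,U,V,E,E'$ are over $k$. For every $u$ it has a solution, and every solution gives $y=Tu$. Keep a nonsingular square submatrix of maximal size, discard the other rows, and set the other unknowns to zero. This still produces a solution, so we may assume the system is square and nonsingular.

The determinant of $H_0=H+U\operatorname{diag}(c_j)V$ is a nonzero polynomial in the $c_j$. If the $x_j$ are equal, it remains nonzero when the $c_j$ are identified. Choose $c_j\in k$ making $H_0$ invertible, and put $A=-VH_0^{-1}U$. Then $\det(I-AX)=\det(H_0+UXV)/\det H_0\ne0$, and

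$$(H_0+UXV)^{-1}=H_0^{-1}-H_0^{-1}UX(I-AX)^{-1}VH_0^{-1}.$$

Multiplying by $E'$ and $E$ gives the stated form. ∎

## 3 Equations for cascades

Sampling a cascade at $r$ frequencies gives $r$ cascades with a common wiring. We now look for polynomial identities among their transfer matrices.

**Definition 3.1.** Let $P$ be a polynomial over $k$ in the entries of $r$ matrices of size $\nu\times\nu$. It is an **equation of type** $(b,w)$ if, for every wiring of type $(b,w)$ with $\nu$ inputs and $\nu$ outputs,

$$P\big(F(W^{1}),\dots,F(W^{r})\big)=0$$

as a polynomial in the entries of $r$ independent lists of components $W^1,\dots,W^r$.

**Proposition 3.2.** Let $n,\nu,b,r,t$ be positive integers with

$$\nu\le n,\qquad t\le n^2,\qquad 2br^2\le n,$$

and let $w\ge0$. Given more than $\exp(20n(w+n))$ monomials of degree $t$ in the entries of $r$ matrices of size $\nu\times\nu$, some nontrivial $k$-linear combination of them is an equation of type $(b,w)$.

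*Proof.* We first reduce to a single shape of cascade. Put

$$\beta=2b,\qquad m=\lfloor w/b\rfloor+1,\qquad v=m\beta\le 2w+n .$$

Given a cascade of type $(b,w)$, collect consecutive components into bundles, closing a bundle as soon as its total width reaches $b$. There are at most $m$ bundles, each of width less than $\beta$.

Let $W$ be the direct sum of the components in one bundle, and let $L_0$ be the wiring internal to it. The bundle's output satisfies $f=W(e+L_0f)$, where $e$ is the contribution of $u$ and of earlier bundles. Since $WL_0$ is nilpotent, $f=W'e$ with $W'=\sum_{j\ge0}(WL_0)^jW$, a polynomial in $W$. Padding with zeros gives a cascade with exactly $m$ components of width $\beta$, whose wiring depends only on the original wiring. It therefore suffices to find an identity for cascades of this shape.

Regard all entries of the wiring, and of the $r$ lists of components, as indeterminates. We count the monomials in these indeterminates that can occur in a product of $t$ entries of $F(W^1),\dots,F(W^r)$. By (1), each such monomial has three parts.

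- **The part in $B$, $C$ and $D$.** There are at most $2nv+n^2$ variables, and the degree is at most $2n^2$. The number of monomials of degree at most $d$ in $g$ variables is $\binom{g+d}{g}\le2^{g+d}$. So this part has at most $\exp(2nv+3n^2)$ possibilities.

- **The part in the components.** Fix $\alpha$. The matrices $W^1_\alpha,\dots,W^r_\alpha$ contain $g=r\beta^2$ variables. A term of (1) uses position $\alpha$ at most once, so the degree in these variables is at most $n^2$. Put $\rho=n/\beta$, so that $1\le r\le\sqrt\rho$. Since $\log(1+\rho^2)\le4\log(1+\sqrt\rho)\le4\sqrt\rho$,
$$\binom{g+n^2}{g}\le\exp\big(g(1+\log(1+\rho^2))\big)\le\exp(5g\sqrt\rho)\le\exp(5\beta n).$$
Over all $m$ positions this gives at most $\exp(5nv)$ possibilities.

- **The part in $L$.** Give each entry of $L_{\alpha\alpha'}$ the weight $\alpha-\alpha'$. The weights in a term of (1) telescope to less than $m$, so this part has weight at most $mn^2$. There are at most $m\beta^2$ variables of each weight. For every $\theta>0$, the number of possibilities is therefore at most
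$$e^{\theta mn^2}\prod_{j\ge1}\big(1-e^{-\theta j}\big)^{-m\beta^2}.$$
As in the elementary estimate for the partition function,
$$-\sum_{j\ge1}\log(1-e^{-\theta j})=\sum_{i\ge1}\frac1{i(e^{\theta i}-1)}\le\sum_{i\ge1}\frac1{\theta i^2}\le\frac2\theta .$$
Taking $\theta=\beta/n$ gives at most $\exp(3nv)$ possibilities.

All products of $t$ entries thus lie in a $k$-vector space of dimension at most

$$\exp(10nv+3n^2)\le\exp(20n(w+n)).$$

Any larger family of them is linearly dependent. The dependence persists when the wiring is given values in $k$. ∎

The components of a cascade may have poles at the sampling points, or may not be functions at all. The next lemma shows that this does no harm.

**Lemma 3.3.** Let $K\supseteq k(z_1,\dots,z_d)$, and let $T$ be a $\nu\times\nu$ matrix over $k(z_1,\dots,z_d)$ with $\mu_b(T)\le w$. If $T$ is regular at $\zeta_1,\dots,\zeta_r\in k^d$, then

$$P\big(T(\zeta_1),\dots,T(\zeta_r)\big)=0$$

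for every equation $P$ of type $(b,w)$.

*Proof.* Write $T=F(W)$ for a cascade of type $(b,w)$. Let $\iota_i$ be the inclusion of $K$ as the $i$th factor of the commutative ring $K\otimes_k\dots\otimes_kK$. The wiring is over $k$, so $\iota_iT=F(\iota_iW)$. Hence $P(\iota_1T,\dots,\iota_rT)=0$.

This identity takes place in the subring $R_1\otimes_k\dots\otimes_kR_r$, where $R_i$ is the ring of rational functions regular at $\zeta_i$. Evaluate the $i$th factor at $\zeta_i$. ∎

## 4 Shortest paths through a loop

We now make the entries of $(I-AX)^{-1}$ imitate a rich family of monomials. The exponents come from the following lemma, proved in Appendix A. Write $1_S\in\mathbb Z^\ell$ for the indicator vector of $S\subseteq[\ell]$.

**Lemma 4.1.** For every $\ell\ge1$ there is a list of $\ell^2$ subsets of $[\ell]$ such that sums of $\ell$ of their indicator vectors take at least $(\ell/9)^{\ell/2}$ distinct values.

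For a list of indeterminates $a$, the **leading coefficient** of a nonzero Laurent series in $k[a](\!(\varepsilon)\!)$ is the coefficient of its lowest power of $\varepsilon$.

**Proposition 4.2.** Let $\ell,q\ge1$ and $\nu\ge14\ell^2q$, and put $r=\ell^4$ and $t=\ell^4q^2$. There are a $\nu\times\nu$ matrix $A$ over $k[a][\varepsilon^{\pm1}]$ and diagonal matrices $X_1,\dots,X_r$ over $k[\varepsilon^{\pm1}]$ such that:

1. each $M_i=(I-AX_i)^{-1}$ exists over $k[a](\!(\varepsilon)\!)$;
2. there are at least $(\ell/9)^{t/2}$ products of $t$ entries of $M_1,\dots,M_r$ whose leading coefficients are distinct monomials in $a$.

In particular, these products are linearly independent over $k$.

*Proof.* The last assertion follows from (2) by looking at the lowest power of $\varepsilon$ among the terms of a linear relation. For the rest, we may pad with zeros and so assume $\nu=14\ell^2q$.

**The graph.** Index the coordinates by the disjoint union of

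$$\mathcal U=[\ell]\times[3\ell q]\times\{0,1\}\qquad\text{and}\qquad\mathcal V=[2\ell]\times[4\ell q].$$

Join every vertex of $\mathcal U$ to every vertex of $\mathcal V$ by an edge in each direction.

A **track** is a tuple $\kappa=(\sigma,\tau,\delta,i_0)$ with

$$\sigma\in[\ell],\qquad\tau\in\{0,q,\dots,(\ell-1)q\},\qquad\delta\in[q],\qquad i_0\in[\ell q].$$

There are $\ell^3q^2$ tracks. For each track $\kappa$ and each $h\in[\ell]$, label the edge

$$(h,\;i_0+2h\delta,\;1)\longrightarrow\big(h+\sigma,\;i_0+(2h+1)\delta+\tau\big)\tag{2}$$

with an indeterminate $a_{\kappa,h}$. Both endpoints lie in the stated ranges. The edge determines $h$, $\sigma$ and $\delta+\tau$, hence $\delta$ and $\tau$, and hence $i_0$. So no edge is labeled twice. Label all other edges $1$.

**The settings.** A **setting** is a triple $\omega=(\sigma,\tau,S)$, with $\sigma$ and $\tau$ as above and $S$ a member of the list in Lemma 4.1. There are $r=\ell^4$ settings. In the setting $\omega$, call every vertex of $\mathcal V$ **open**, and call $(h,i,e)\in\mathcal U$ open when $e=1_S(h)$.

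Put $\Lambda=2\ell q^2$. For $u=(h,i,e)\in\mathcal U$ and $v=(g,j)\in\mathcal V$, define the lengths

$$\begin{aligned}\lambda_\omega(u\to v)&=\Lambda(g-h-\sigma)^2+(j-i-\tau)^2,\\ \lambda_\omega(v\to u)&=\Lambda(h-g+\sigma-1)^2+(i-j+\tau)^2 .\end{aligned}\tag{3}$$

In both formulas, the terms involving both endpoints add up to $\gamma=-2\Lambda gh-2ij$, which does not depend on $\omega$. So there are integer functions $\pi_\omega,\pi'_\omega$ on the vertices such that, for every edge,

$$\lambda_\omega(y\to y')=\gamma(y,y')+\pi_\omega(y)+\pi'_\omega(y').$$

**The matrices.** Let $A_{y'y}$ be $\varepsilon^{\gamma(y,y')}$ times the label of $y\to y'$, or zero if there is no such edge. Let $X_\omega$ have diagonal entry $\varepsilon^{\pi_\omega(y)+\pi'_\omega(y)}$ at an open vertex $y$, and zero at any other vertex. With $E=\operatorname{diag}(\varepsilon^{\pi'_\omega(y)})$ we have $AX_\omega=E^{-1}GE$, where

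$$G_{y'y}=\operatorname{label}(y\to y')\,\varepsilon^{\lambda_\omega(y\to y')}$$

if $y\to y'$ is an edge and $y$ is open, and $G_{y'y}=0$ otherwise.

Give $(h,i,e)$ **height** $2h$ and **position** $i$. Give $(g,j)$ height $2(g-\sigma)+1$ and position $j-\tau$. In each line of (3), the first term vanishes exactly when the edge raises the height by one, and is otherwise at least $\Lambda$. The second term is the square of the change in position.

In particular, edges of length zero raise the height, so $G$ is nilpotent modulo $\varepsilon$. Thus $\sum_jG^j$ converges in $k[a][\![\varepsilon]\!]$, and

$$M_\omega=E^{-1}\Big(\sum_{j\ge0}G^j\Big)E .$$

This proves (1). Up to a power of $\varepsilon$, an entry of $M_\omega$ is a sum over walks whose vertices, except possibly the last, are open. Each walk contributes the product of its labels times $\varepsilon$ raised to its total length.

**The shortest walks.** Fix a setting $\omega=(\sigma,\tau,S)$ and a track $\kappa=(\sigma,\tau,\delta,i_0)$ with the same $\sigma$ and $\tau$. Consider walks

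$$\text{from }\ (0,\,i_0,\,1_S(0))\in\mathcal U\quad\text{ to }\quad\big(\ell-1+\sigma,\;i_0+(2\ell-1)\delta+\tau\big)\in\mathcal V .$$

One of them raises the height by one and the position by $\delta$ at every step. Its length is $(2\ell-1)\delta^2<\Lambda$.

Any walk at most this long must raise the height by one at every step, so it has $2\ell-1$ edges. Its changes of position add up to $(2\ell-1)\delta$. By the equality case of the Cauchy–Schwarz inequality, they all equal $\delta$. Openness then fixes the third coordinate of each vertex in $\mathcal U$. So the shortest walk is unique.

This walk uses the edge (2) exactly when $h\in S$, and its other edges have label $1$. The corresponding entry of $M_\omega$ therefore has leading coefficient

$$\prod_{h\in S}a_{\kappa,h}.\tag{4}$$

**The products.** For a fixed track, we have an entry with leading coefficient (4) for every set $S$ in the list. By Lemma 4.1, products of $\ell$ of these entries give at least $(\ell/9)^{\ell/2}$ distinct leading monomials. Different tracks use disjoint variables. Choosing one such product for each of the $\ell^3q^2$ tracks gives at least $(\ell/9)^{t/2}$ products of degree $t$, as required. ∎

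## 5 The cost of removing feedback

### 5.1 A bank of filters

The two propositions combine into a test that certifies a lower bound from finitely many samples.

**Lemma 5.1.** There are absolute constants $c_0>0$ and $\rho_0>1$ with the following property. If $n/b\ge\rho_0$, there are $r\le n$ and a nonzero polynomial $Q(A,X_1,\dots,X_r)$ over $k$, in the entries of an $n\times n$ matrix and $r$ diagonal matrices, such that

$$Q\big(A,X(\zeta_1),\dots,X(\zeta_r)\big)\ne0\quad\Longrightarrow\quad\mu_b\big((I-AX)^{-1}\big)>c_0\,n\log(n/b).$$

Here $A$ is any matrix over $k$, $X$ is any diagonal matrix over $k(s)$ regular at $\zeta_1,\dots,\zeta_r\in k$, and $K$ is any field containing $k(s)$.

*Proof.* Put

$$\ell=\big\lfloor(n/2b)^{1/8}\big\rfloor,\qquad q=\big\lfloor n/(14\ell^2)\big\rfloor,\qquad r=\ell^4,\qquad t=\ell^4q^2 .$$

If $\rho_0$ is large enough, then $q\ge1$ and

$$2br^2\le n,\qquad (n/28)^2\le t\le n^2,\qquad\log(\ell/9)\ge\tfrac19\log(n/b).$$

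Proposition 4.2, with $\nu=n$, supplies at least $\exp\big(n^2\log(n/b)/14112\big)$ monomials of degree $t$. Take $c_0=10^{-6}$ and $w=c_0n\log(n/b)$. For $\rho_0$ large, this number exceeds $\exp(20n(w+n))$. By Proposition 3.2, some nontrivial combination $P$ of the monomials is an equation of type $(b,w)$. Set

$$Q=P\big((I-AX_1)^{-1},\dots,(I-AX_r)^{-1}\big)\prod_{i=1}^r\det(I-AX_i)^{t+1}.$$

This is a polynomial divisible by each of the determinants. It is nonzero because it does not vanish at the matrices of Proposition 4.2.

Suppose $Q(A,X(\zeta_1),\dots,X(\zeta_r))\ne0$. Then $M=(I-AX)^{-1}$ exists and is regular at every $\zeta_i$, and $P(M(\zeta_1),\dots,M(\zeta_r))\ne0$. By Lemma 3.3, $\mu_b(M)>w$. ∎

For $A\in k^{n\times n}$ and polynomials $p_1,\dots,p_n\in k[s]$ of degree less than $n$, put

$$X(s)=\operatorname{diag}\left(\frac{p_j(s)}{(s+1)^n}\right),\qquad M=(I-AX)^{-1}.\tag{5}$$

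The inverse exists because $X$ vanishes at infinity. The loop of Section 1.2 realizes $M$ with at most $n$ multipliers, $n$ cups and $n$ caps.

**Theorem 5.2.** There is an absolute constant $c>0$ such that, for every infinite field $k$ and every $n$, the following holds for all $(A,p_1,\dots,p_n)$ in a nonempty Zariski open subset of $k^{2n^2}$. For every field $K\supseteq k(s)$ and every $b$ with $1\le b\le n$,

$$\mu_b(M)\ge c\,n\log(n/b).$$

In particular, every loop-free diagram realizing $M$ has at least $c\,n\log n$ multipliers.

*Proof.* Suppose first that $n/b\ge\rho_0$. Take $r$ and $Q$ from Lemma 5.1, and choose distinct $\zeta_1,\dots,\zeta_r\in k\setminus\{-1\}$. Since $r\le n$, interpolation shows that the linear map

$$(A,p_1,\dots,p_n)\longmapsto\big(A,X(\zeta_1),\dots,X(\zeta_r)\big)$$

is onto. So $Q$ pulls back to a nonzero polynomial, and $\mu_b(M)>c_0n\log(n/b)$ off its zero set. Impose this condition for each of the finitely many such $b$. Also require $\det A\ne0$ and $p_j\ne0$ for all $j$. These conditions define a nonempty open set, since $k$ is infinite.

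For the remaining $b$ we show that $\mu_b(M)\ge n$. Otherwise there is a cascade for $M$ in which the matrices $C_\alpha$ have fewer than $n$ columns in all. Some nonzero row vector $\eta$ over $k$ annihilates them, so $\eta'=\eta M$ is constant. Then $\eta=\eta'(I-AX)$, so $\eta'AX$ is constant too. Every diagonal entry of $X$ is nonconstant, so $\eta'A=0$. This gives $\eta'=0$ and $\eta=0$, a contradiction.

We may therefore take $c=\min(c_0,1/\log\rho_0)$. The last assertion follows from Lemma 2.2. ∎

When $k=\mathbb R$, the filters in (5) are stable and strictly proper. The open set in the theorem is dense in the usual topology, so it contains systems with $\|A\|\max_j\|X_{jj}\|_\infty<1$. These loops are stable by the small gain theorem. The competing cascade has no such restrictions. For example, $K$ may be the field of meromorphic functions on a half-plane.

A small amount of feedback does not remove the overhead.

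**Corollary 5.3.** Let $M$ be as in Theorem 5.2, and let $1\le f\le n$. If a diagram with $N$ multipliers, at most $f$ cups and at most $f$ caps realizes $M$, then

$$2N+f\ge c\,n\log(n/f).$$

In particular, if $N\le Cn$, then $f\ge e^{-(2C+1)/c}\,n$.

*Proof.* Combine Lemma 2.2(2) with the theorem for $b=f$. ∎

### 5.2 Inverses

The **multiplicative complexity** of a real matrix $H$ is the least number of multiplications and divisions in a straight-line program that computes $Hu$ from $u$ and arbitrary real constants. Additions, subtractions and multiplications by rational numbers are not counted [21].

**Corollary 5.4.** For every $n$ there is an invertible real $n\times n$ matrix of multiplicative complexity at most $n$ whose inverse has multiplicative complexity at least $\frac c2\,n\log n$.

*Proof.* Apply Theorem 5.2 with $k=\mathbb Q$ and $K=\mathbb R$, identifying $s$ with a transcendental real number. The matrix $H=I-AX$ needs at most $n$ multiplications.

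Given a program for $H^{-1}u$, choose a real point at which no step divides by zero, and take the differential of every step there. Constants have differential zero. A free step becomes a rational linear combination of earlier differentials. A product or quotient becomes a real linear combination of two of them. So a program with $N$ counted steps gives a loop-free diagram for $H^{-1}$ with at most $2N$ multipliers. ∎

### 5.3 An example

A feedback delay network, as used for artificial reverberation [12], is the loop of Section 1.2 with pure delays as its filters. Let $z$ be the unit delay and take

$$X=\operatorname{diag}\big(z^{d},z^{d^2},\dots,z^{d^n}\big).$$

For $n\ge\rho_0$, let $Q$ be the polynomial of Lemma 5.1 with $b=1$, and let $d\ge2$ exceed its degree in every variable. Substituting $\zeta_i^{d^j}$ for the $j$th entry of $X_i$ sends distinct monomials to distinct monomials. So $Q(A,X(\zeta_1),\dots,X(\zeta_r))$ is a nonzero polynomial in $A$ and the $\zeta_i$.

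For generic $A$, therefore, replacing these $n$ delay lines by a loop-free network takes more than $c_0n\log n$ scalar filters, even if the filters are themselves recursive and of unlimited order.

### 5.4 Three kinds of integrator

Suppose $k=\mathbb R$ and all $n$ multipliers of a diagram realizing $T$ equal $1/s$. In Lemma 2.3 we may then take $X$ scalar, and use the real Schur form to make $A$ block lower triangular with diagonal blocks of size at most two. Solving $f=X(Bu+Af)$ one block at a time gives the classical decomposition into sections, with

$$\mu_2(T)\le n,\qquad\mu_1(T)\le2n .$$

In multidimensional systems there is an integrator or delay $z_i$ for each independent variable. Three of these suffice to destroy the linear bound.

**Theorem 5.5.** There is an absolute constant $c'>0$ such that, for all sufficiently large $n$, some matrix $M$ over $k(z_1,z_2,z_3)$ has these properties:

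- it is realized by a diagram with at most $n$ multipliers, each equal to $z_1$, $z_2$ or $z_3$;
- $\mu_1(M)\ge c'n\log n$ over every field $K\supseteq k(z_1,z_2,z_3)$.

*Proof.* Put

$$\ell=\big\lfloor(n/2)^{1/24}\big\rfloor,\qquad q=\big\lfloor n/(42\ell^6)\big\rfloor,\qquad\nu=14\ell^2q,\qquad r=\ell^4,\qquad t=\ell^4q^2 .$$

Choose distinct $\theta_1,\dots,\theta_r\in k$, with Lagrange interpolation polynomials $\phi_1,\dots,\phi_r$. For $\nu\times\nu$ matrices $A_{ij}$ and diagonal matrices $X_l$ over $k$, define

$$A=\sum_{i,j=1}^r\phi_i(z_1)\phi_j(z_2)A_{ij},\qquad X=\sum_{l=1}^r\phi_l(z_3)X_l,\qquad M=(I-AX)^{-1}.$$

To apply $X$ to a vector, form its multiples by $z_3,\dots,z_3^{r-1}$ and take constant combinations. To apply $A$, do the same with $z_2$, and then use Horner's rule in $z_1$. So whenever $M$ exists, its loop needs at most $3r\nu\le n$ multipliers.

Sample at the $r^3$ points $(\theta_i,\theta_j,\theta_l)$, where $I-AX$ has the value $I-A_{ij}X_l$. Apply Proposition 4.2 to each $A_{ij}$, with a separate list of indeterminates $a$ for each pair $(i,j)$ and the same $X_l$ throughout. Multiplying the resulting products gives at least $(\ell/9)^{r^2t/2}$ monomials of degree $r^2t$ in the samples, with distinct monomials as leading coefficients.

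For large $n$ we have $(n/84)^2\le r^2t\le n^2$ and $2(r^3)^2\le n$, so there are $\exp\Omega(n^2\log n)$ of these monomials. If $c'$ is small enough, Proposition 3.2 gives a nontrivial combination $P$ of them that is an equation of type $(1,c'n\log n)$.

By the distinctness of the leading coefficients, $P\big(((I-A_{ij}X_l)^{-1})_{i,j,l}\big)$ is a nonzero rational function of the $A_{ij}$ and $X_l$. Choose these matrices over $k$ so that all the inverses exist and this function does not vanish. Lemma 3.3 completes the proof. ∎

### 5.5 Controllability and observability

Writing out the entries of $X(I-AX)^{-1}$ removes feedback with $n^2$ multipliers. Kalman's controllability and observability matrices give a better bound. The construction is the block Krylov factorization of Eberly, Giesbrecht, Giorgi, Storjohann and Villard [7], together with displacement rank [13]. We include it to give the count in our setting.

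**Proposition 5.6.** If a diagram with $n$ multipliers realizes $T$, then $\mu_1(T)\le14\lceil\sqrt n\,\rceil^3$.

*Proof.* Put $m=\lceil\sqrt n\,\rceil$. Write $T$ as in Lemma 2.3, and pad $H=I-AX$ with an identity block to size $m^2$. For matrices $G,U,V$ of sizes $m^2\times m^2$, $m^2\times m$ and $m\times m^2$, set

$$J=GH,\qquad\mathcal C=\begin{bmatrix}U&JU&\cdots&J^{m-1}U\end{bmatrix},\qquad\mathcal O=\begin{bmatrix}V\\VJ\\\vdots\\VJ^{m-1}\end{bmatrix}.$$

The product $\det G\det\mathcal C\det\mathcal O$ is a polynomial over $K$ in the entries of $G,U,V$. It is nonzero when $J$ is the cyclic block shift and $U=V^{\top}$ is the inclusion of the first block. Since $k$ is infinite, it is also nonzero for some $G,U,V$ over $k$. For this choice,

$$H^{-1}=\mathcal C\,Y\mathcal O\,G,\qquad Y=\mathcal H^{-1},\qquad\mathcal H=\mathcal OJ\mathcal C=\big(VJ^{i+j+1}U\big)_{i,j\in[m]} .$$

Each of $\mathcal O$ and $\mathcal C$ takes $m-1$ applications of $J$. Together with the final application of $X$, this uses at most $2m^3$ multipliers.

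It remains to apply $Y$. Let $N$ be the nilpotent block shift $(Nv)_i=v_{i+1}$. Because $\mathcal H$ is block Hankel, $N^{\top}\mathcal H-\mathcal HN$ vanishes outside its first block row and column. Hence $YN^{\top}-NY$ has rank at most $2m$. Since $I-N^{\top}N$ has rank $m$, we can write $Y-NYN=RR'$, where $R$ has $3m$ columns. Then

$$Y=\sum_{j\in[m]}N^jRR'N^j .$$

Split $R$ into block rows $R_i$ and $R'$ into block columns $R'_i$. With blocks out of range read as zero, $Yv$ is given by

$$g_j=\sum_iR'_iv_{i+j},\qquad(Yv)_i=\sum_jR_{i+j}g_j .$$

Each of these two steps extracts coefficients from the product of a fixed matrix polynomial and a vector polynomial, both of degree less than $m$. Evaluation and interpolation at $2m-1$ points of $k$ are free, and the product at each point takes $3m^2$ multipliers. So $Y$ needs at most $12m^3$ multipliers. ∎

### 5.6 Related work

The presentations in [1, 3, 9] determine when two diagrams denote the same relation. They do not compare the sizes of equivalent diagrams. For a single variable, the decomposition of a transfer matrix along invariant subspaces is classical; see Bart, Gohberg, Kaashoek and Van Dooren [2].

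Whether loops save components has been studied for Boolean circuits. Rivest [18] obtained a constant-factor saving for monotone circuits, and Riedel and Bruck [17] obtained a factor approaching two. The gap between the cost of a bijection and the cost of its inverse was studied by Boppana and Lagarias [4] and by Hiltgen [11], whose linear examples also give a factor approaching two. These results count all gates, so their measure differs from ours. Ours is the nonscalar measure of algebraic complexity [5, 21]. To our knowledge, no unbounded separation was known in this measure, either between linear systems with and without feedback or between a matrix and its inverse.

Proving hardness by finding an equation for all easy instances goes back to Strassen's work on hard polynomials; see [5, Chapter 9]. Measuring the span of products of matrix entries is the method of Shoup and Smolensky [19]. It was developed further by Raz [16] and by Kumar and Volk [14], and recently through sumsets by Narayanan [15]. The superlinear circuit bounds in those papers restrict the depth. Proposition 3.2 avoids that restriction by sharing one wiring among several samples and weighting each constant by the distance it spans.

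Several devices in the construction are borrowed. Sums of squares as exponents of $\varepsilon$ occur in Strassen's degeneration of matrix multiplication [20]. Coppersmith and Elkin [6] use convexity to obtain many unique shortest paths. Lemma 4.1 is a variant of the coin-weighing argument of Erdős and Rényi [10]. The evaluation of $A(z_1,z_2)$ in Theorem 5.5 is the method of Paterson and Stockmeyer [8].

## 6 Conclusions

Cups and caps add no new linear maps to those that signal-flow diagrams can express, but they can lower the number of multipliers by a logarithmic factor. This happens for generic loops. The saving persists when the competing network may use arbitrary subsystems with $n^{1-\delta}$ channels, or as many as $n^{1-\delta}$ feedback wires, for any fixed $\delta>0$.

Three questions remain open.

1. **What is the order of $\Phi(n)$?** It lies between $n\log n$ and $n^{3/2}$. With polynomially many samples there are only $\exp O(n^2\log n)$ monomials of degree at most $n^2$, so Proposition 3.2 as it stands cannot give more than we obtained.

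2. **What happens with two kinds of integrator?** One kind allows feedback to be removed at linear cost, and three do not. Our construction uses two variables to select a matrix and the third to select a setting.

3. **Is there an unbounded separation when every generator is counted?** Our loops contain on the order of $n^2$ constants, and the proof depends on their outnumbering the multipliers. A separation in total size would need a different argument.

## Appendix A. Proof of the subset lemma

*Proof of Lemma 4.1.* Choose subsets $S_{ij}\subseteq[\ell]$, for $i,j\in[\ell]$, independently and uniformly at random. For a function $\varphi\colon[\ell]\to[\ell]$, put

$$\Sigma(\varphi)=\sum_{i\in[\ell]}1_{S_{i,\varphi(i)}} .$$

Suppose $\varphi$ and $\varphi'$ differ at $d\ge\ell/2$ arguments. The coordinates of $\Sigma(\varphi)-\Sigma(\varphi')$ are independent, and each is a difference of two independent binomial variables with parameters $d$ and $1/2$. Each therefore vanishes with probability

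$$4^{-d}\binom{2d}{d}\le(2d+1)^{-1/2}\le\ell^{-1/2}.$$

So $\Sigma(\varphi)=\Sigma(\varphi')$ with probability at most $\ell^{-\ell/2}$.

Now choose $\varphi$ and $\varphi'$ independently and uniformly as well. A union bound over subsets of $[\ell]$ shows that they agree at more than $\ell/2$ arguments with probability at most $2^\ell\ell^{-\ell/2}$. Altogether,

$$\Pr\big[\Sigma(\varphi)=\Sigma(\varphi')\big]\le(2^\ell+1)\,\ell^{-\ell/2}\le(9/\ell)^{\ell/2}.$$

Fix sets $S_{ij}$ for which the same bound holds with only $\varphi$ and $\varphi'$ random. Two independent copies of a random variable with $N$ possible values agree with probability at least $1/N$. Hence $\Sigma$ takes at least $(\ell/9)^{\ell/2}$ values. ∎
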